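\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{Larger samples can delay consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $h$-Majority dynamics, each of $n$ agents repeatedly samples $h$ agents and adopts a most frequent opinion in the sample. Berenbrink, Clementi, Els\"asser, Kling, Mallmann-Trenn and Natale conjectured in 2017 that $(h+1)$-Majority is stochastically faster than $h$-Majority. This was known for $h\le2$, and for all $h$ when there are two opinions.

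We disprove the conjecture. From one explicit initial configuration, the rescaled consensus time for $h=n^\theta$ converges to an increasing and unbounded step function of $\theta\in(2/3,1)$, away from its jumps. From another, enlarging the sample raises the consensus time from $O(\log\log n)$ to $\Omega(\sqrt{\log n/\log\log n})$. The conjecture also fails for every sufficiently large fixed $h$, already with three opinions.
\end{abstract}

\maketitle

\section{Introduction}

A group that has to agree on one of many options can proceed by polling. Each member asks several others what they currently favor, switches to the most popular answer, and repeats. A larger poll is a more reliable guide to the leading option, so one expects it to bring agreement sooner. We show that it can bring agreement much later.

The standard model of this procedure is the $h$-Majority dynamics \cite{BCNPST}. Let $\Omega_n$ be the set of \emph{configurations} $\x=(x_1,\ldots,x_n)\in\mathbb Z_{\ge0}^n$ with $\sum_ix_i=n$. Here $x_i$ is the number of agents holding opinion $i$, which we call the \emph{size} of that opinion.

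\begin{definition}\label{def-model}
For a probability vector $p$, let $N=(N_i)_i\sim\mathsf{Mult}(h;p)$ and $N_*=\max_iN_i$. Let $W$ be uniform on $\{i:N_i=N_*\}$, and let $F_h(p)$ be the law of $W$. The \emph{$h$-Majority dynamics} is the Markov chain $(\X_t)_{t\ge0}$ on $\Omega_n$ in which, given $\X_t$,
\[
\X_{t+1}\sim\mathsf{Mult}\big(n;F_h(\X_t/n)\big).
\]
The \emph{consensus time} $\T_h$ is the first $t$ at which some opinion has size $n$.
\end{definition}

In words, all agents simultaneously sample $h$ agents with replacement and adopt a most frequent sampled opinion, breaking ties uniformly. Berenbrink, Clementi, Els\"asser, Kling, Mallmann-Trenn and Natale \cite{BCEKMN} conjectured that these processes form a hierarchy.

\begin{conjecture}[Hierarchy conjecture]\label{conj}
For every $h\ge1$ and every initial configuration, $\T_{h+1}$ is stochastically dominated by $\T_h$.
\end{conjecture}

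Their formulation asks for a coupling of the two processes that implies this domination, so our counterexamples apply to it as well. The known cases are described in Section~\ref{subsec:earlier}. Our approach comes from the analysis of the conclave process by Benjamini, Cai, Chen, Gong and Li \cite{BCCGL}.

\subsection{Main results}

Let $\x(m,M)$ be the configuration in which the opinions $1,\ldots,m$ have size $M$ and the remaining $n-mM$ agents hold distinct opinions. For an integer $r\ge3$, put
\[
I_r=\Big(1-\frac1r,\ 1-\frac1{r+1}\Big).
\]
Our first theorem determines the consensus time from $\x(m,M)$ for polynomial sample sizes. Throughout, ``with high probability'' (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{thm-staircase}
Let $\X_0=\x(m,M)$, where
\[
M\ge(\log n)^5,\qquad \log M=o\big(\log(n/m)\big),\qquad \log(n/m)=o(\log n).
\]
Fix $r\ge3$ and $\theta\in I_r$, and let $h=\lfloor n^\theta\rfloor$. Then w.h.p.
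\[
\T_h=\frac{r}{2\log r}\,\log M+O(\log\log n).
\]
\end{theorem}

\begin{remark}
Take, for example, $\log M\sim(\log n)^{1/2}$ and $\log(n/m)\sim(\log n)^{3/4}$. This configuration does not depend on $\theta$, and the error term is negligible. Since $r/\log r$ is strictly increasing for $r\ge3$, the conjectured order is reversed whenever $\theta$ passes from $I_r$ to $I_{r+1}$. Since $r/\log r$ is unbounded, the conjecture does not hold up to a constant factor either.
\end{remark}

Letting the exponent tend to $1$ gives an exponential separation.

\begin{theorem}\label{thm-exponential}
Let $\X_0=\x(m,M)$ with $M=\lceil(\log n)^5\rceil$ and $m=\lfloor n\exp(-\sqrt{\log n\log\log n})\rfloor$. Let $h=\lfloor n^{0.7}\rfloor$ and $H=m$, so that $h<H$ for large $n$. Then w.h.p.
\[
\T_h=O(\log\log n)\qquad\text{and}\qquad \T_H\ge\frac14\sqrt{\frac{\log n}{\log\log n}}\,.
\]
\end{theorem}

A reversal at leading order also occurs when the sample size is an arbitrarily small power of $n$.

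\begin{theorem}\label{thm-small}
Fix $0<\kappa<1$. There are initial configurations, depending only on $n$ and $\kappa$ and having at most $n^\kappa$ opinions, with the following property. For every fixed $\theta\in[0.739\kappa,\,0.742\kappa]$ and $h=\lfloor n^\theta\rfloor$, w.h.p.
\[
\T_h=\frac{1-3.8\kappa+4\theta}{2\log13}\,\log n+O(\log\log n).
\]
\end{theorem}

Stochastic domination is transitive, so each of these theorems disproves Conjecture~\ref{conj}. They leave room for a version in which $h$ is fixed or the number of opinions is bounded. Our last result rules this out.

\begin{theorem}\label{thm-consecutive}
There are absolute constants $h_0,k\in\mathbb N$ and $c>0$ such that the following hold for every $h\ge h_0$.
\begin{enumerate}
\item If $n=8$ and there are three opinions, of initial sizes $3,3,2$, then $\Pb(\T_{h+1}>2)>\Pb(\T_h>2)$.
\item There exist $n\ge e^h$, an initial configuration with $k$ opinions, and a time $t$ such that
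\[
\Pb(\T_h\le t)\ge1-n^{-c}\qquad\text{and}\qquad\Pb(\T_{h+1}\le t)\le n^{-c}.
\]
If $h$ is odd, there are infinitely many such $n$.
\end{enumerate}
\end{theorem}

The conjecture is true for two opinions \cite{BCGHKR}, so the number of opinions in Item (1) is optimal.

\subsection{Open problems}

Three questions are not answered by our results.

\underline{Small sample sizes.} We have not computed $h_0$. In particular, we do not know whether $4$-Majority is always stochastically faster than $3$-Majority.

\underline{Special starting points.} Our initial configurations are designed to produce a reversal. Monotonicity in $h$ may still hold from $n$ distinct opinions, or for the worst-case expected consensus time.

\underline{The largest slowdown.} How large can the typical ratio $\T_H/\T_h$ be for $h<H$ and a common initial configuration? Theorem~\ref{thm-exponential} achieves $(\log n)^{1/2-o(1)}$.

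\subsection{The known cases and the conclave process}\label{subsec:earlier}

For $h\in\{1,2\}$ the dynamics is the voter model. The authors of \cite{BCEKMN} used majorization to prove that $3$-Majority is stochastically faster than the voter model, which gives Conjecture~\ref{conj} for $h\le2$. Berenbrink, Coja-Oghlan, Gebhard, Hahn-Klimroth, Kaaser and Rau \cite{BCGHKR} proved it for two opinions and all $h$. The case of more opinions is recorded as unresolved in \cite{DDGN}.

Recent results are consistent with the conjecture. After the work of Shimizu and Shiraga \cite{SS} on $h=3$, d'Amore, Rybicki, Shimizu, Shiraga and Vacus \cite{DRSSV} showed for all $h\ge3$ that $\T_h$ equals
\[
1+\min\Big\{\frac{n}{h^2\max_ix_i},\ \frac{\sqrt n}{h}\Big\}
\]
up to powers of $\log n$, where $\x$ is the initial configuration. This expression is decreasing in $h$. A single round is also monotone: the laws $F_h(p)$ are compared by majorization in \cite{DRSSV}, and it follows from \cite{DGGN} that the expected lead of a largest opinion after one round is non-decreasing in $h$. In the settings of Theorems~\ref{thm-staircase}, \ref{thm-exponential} and \ref{thm-small}, the bounds of \cite{DRSSV} place $\T_h$ between a constant and a power of $\log n$.

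In the conclave process \cite{BCCGL}, each agent votes for candidate $i$ with probability proportional to $x_i^\alpha$. The key idea of that paper is that for $\alpha>1$ the running time is governed by the relative gap between the top two candidates. This gap is created by early fluctuations and is then multiplied by $\alpha$ in each round. For $\alpha>2$, conditionally on a tie for first place in round one, the resulting time is asymptotic to $(1+\alpha/2)\log\log n/\log\alpha$ \cite[Theorem~1.3]{BCCGL}. Our starting observation is that this expression increases with $\alpha$ when $\alpha$ is large. The paper \cite{BCCGL} does not consider $h$-Majority.

We borrow several techniques. Lemmas~\ref{lem-gap} and \ref{lem-endgame} are modeled on Lemma~3.4 and Proposition~4.4 of \cite{BCCGL}. The exchange of two opinions in Lemma~\ref{lem-swap} is used in \cite{DRSSV,DGGN}, and Lemma~\ref{lem-three-halves} is a variant of the ratio inequalities proved there. We give proofs of all these lemmas.

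\subsection{Notation}

Logarithms are natural and $L=\log n$. We take $n$ large, except in Section~\ref{subsec:three}. Implicit constants may depend on fixed parameters such as $r,\theta,\kappa$. When $h$ and $p$ are clear, we write $F_i=F_h(p)_i$. For a configuration $\x$ we always take $p=\x/n$, and $\X'$ denotes the configuration one round later. A \emph{leader} is an opinion of maximal size. If $Y$ is binomial with $\Eb Y\le\nu$, then for $0<\eta\le1$ and $a\in\mathbb N$,
\begin{equation}\label{eq-chernoff}
\Pb\big(|Y-\Eb Y|\ge\eta\nu\big)\le2e^{-\eta^2\nu/3},\qquad \Pb(Y\ge a)\le\frac{\nu^a}{a!}.
\end{equation}

\section{Proof Strategies}

This section is informal and is not used in the proofs.

\subsection{Proof strategies of Theorems~\ref{thm-staircase}, \ref{thm-exponential} and \ref{thm-small}}

Suppose that $h=n^\theta$ with $\theta\in I_r$ and that all opinions are small. A typical sample then contains many opinions $r$ times and none $r+1$ times. The winner is chosen uniformly among the former, so $F_i$ is nearly proportional to $x_i^r$. Thus $h$-Majority behaves like the conclave process with $\alpha=r$.

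Starting from $\x(m,M)$, the first round takes the $m$ tied opinions to size about $\mu=M^r$. Fluctuations separate them by relative amounts of about $\mu^{-1/2}$. Later rounds multiply these differences by $r$ and add negligible noise. As long as the race is close, no opinion can grow much beyond $n/m$, so the exponent stays at $r$. The race therefore remains close for about $\log\mu/(2\log r)$ rounds, and it ends soon afterwards.

A larger sample has two opposite effects. It amplifies an existing gap faster, but it also makes the first gap smaller. In Theorems~\ref{thm-staircase} and \ref{thm-exponential} the second effect is the stronger one. In Theorem~\ref{thm-small} we arrange that $\mu$ grows like $h^4$ while $r$ does not change.

\subsection{Proof strategy of Theorem~\ref{thm-consecutive}}

Item (1) is a parity effect. For large $h$, the main obstacle to consensus in two rounds is a $4$--$4$ split after the first. One agent adopting the third opinion prevents this split, and a larger sample makes such an agent less likely.

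Item (2) rests on a similar effect that survives for large $n$. A crowd of weak opinions wins mostly those samples in which the top two opinions are both underrepresented, and hence nearly tied. Removing these uninformative samples increases $\sqrt{F_1}-\sqrt{F_2}$, which controls the speed of the remaining rounds. We start very close to the uniform distribution. The $(h+1)$-Majority leaves it slightly faster, beats the crowd too decisively, and loses this benefit.

\section{Preliminary Lemmas}

\subsection{Estimates on the winning probabilities}

In Lemmas~\ref{lem-swap}, \ref{lem-power} and \ref{lem-three-halves}, $p$ is any probability vector, $i\ne j$, $0<p_j\le p_i$, and $\rho=p_j/p_i$.

\begin{lemma}\label{lem-swap}
We have $F_j=\Eb[\rho^{N_i-N_j};W=i]$. In particular $F_j\le F_i$, and for every $b>0$,
\begin{equation}\label{eq-swap-lower}
F_j\ge\rho^b\big(F_i-\Pb(N_i>b)\big).
\end{equation}
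\end{lemma}

\begin{proof}
Exchanging the coordinates $i$ and $j$ of a count vector multiplies its probability by $\rho^{N_i-N_j}$. It also exchanges the conditional winning probabilities of $i$ and $j$. This gives the identity. The other claims follow because $0\le N_i-N_j\le N_i$ on $\{W=i\}$.
\end{proof}

Consequently, a leader $\ell$ of a configuration in $\Omega_n$ has $F_\ell=\max_iF_i\ge1/n$. The next lemma is a standard birthday bound.

\begin{lemma}\label{lem-birthday}
Suppose that some set of at most $k$ opinions has total $p$-mass at least $1/2$, and that $h\le k$. Then for every integer $r\ge1$,
\[
\Pb(N_*<r)\le2\exp\Big(-\frac k2\Big(\frac h{8rk}\Big)^r\Big).
\]
\end{lemma}

\begin{proof}
Realize the samples as uniform points of $[0,1]$, with opinion $i$ represented by an interval of length $p_i$. The intervals of the given opinions contain $\sum_i\lfloor4kp_i\rfloor\ge k$ disjoint cells of length $1/(4k)$. Fix $k$ of these cells. Let $\pi(a)$ be the probability that none of them receives $r$ or more out of $a$ points. Then $\pi$ is non-increasing and $\Pb(N_*<r)\le\pi(h)$. If $A\sim\mathsf{Pois}(h/2)$, then $\Pb(A\le h)\ge1/2$, and with $A$ points the cell counts are independent Poisson variables of mean $\lambda=h/(8k)$. Hence
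\[
\tfrac12\pi(h)\le\Eb\pi(A)\le\big(1-e^{-\lambda}\lambda^r/r!\big)^k.
\]
Now use $e^{-\lambda}\ge1/2$ and $r!\le r^r$.
\end{proof}

\begin{lemma}\label{lem-power}
For every integer $r\ge1$,
\[
|F_j-\rho^rF_i|\le\log(1/\rho)\,\Big(r\,\Pb(N_*<r)+(2hp_i)^{r+1}\Big).
\]
\end{lemma}

\begin{proof}
For $a,b\ge0$ we have $|\rho^a-\rho^b|\le|a-b|\log(1/\rho)$. By Lemma~\ref{lem-swap}, it suffices to bound $\Eb[|N_i-N_j-r|;W=i]$. Write $\Sigma=N_i+N_j$ and suppose that $W=i$, so that $N_i=N_*$. If $N_*<r$, then $|N_i-N_j-r|\le r$. If $N_*\ge r$ and $\Sigma\le r$, then $N_i-N_j=r$. If $\Sigma\ge r+1$, then
\[
|N_i-N_j-r|\le\Sigma\le\Sigma(\Sigma-1)\cdots(\Sigma-r).
\]
The last product is always nonnegative and has expectation at most $(2hp_i)^{r+1}$.
\end{proof}

This gives the connection with the conclave process.

\begin{corollary}\label{cor-conclave}
Fix $r\ge3$ and $\theta\in I_r$, and let $h=\lfloor n^\theta\rfloor$. If $\x\in\Omega_n$ and $\max_ix_i\le n^{o(1)}$, then uniformly in $j$,
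\[
F_j=(1+o(1))\frac{x_j^r}{\sum_ix_i^r}.
\]
\end{corollary}

\begin{proof}
Let $i$ be a leader and let $x_j\ge1$. Since $r(1-\theta)<1$, Lemma~\ref{lem-birthday} with $k=n$ gives $\Pb(N_*<r)\le\exp(-n^{\Omega(1)})$. Since $(r+1)(1-\theta)>1$, the bound in Lemma~\ref{lem-power} is then $n^{-1-\Omega(1)}$. On the other hand, $\rho^rF_i\ge n^{-1-o(1)}$. Thus $F_j=(1+o(1))\rho^rF_i$, and the claim follows from $\sum_jF_j=1$.
\end{proof}

Once some opinion is large, we use a cruder bound that holds for all $p$.

\begin{lemma}\label{lem-three-halves}
We have $F_j\le\rho^{3/2}F_i+\Pb(N_*\le2)$.
\end{lemma}

\begin{proof}
Condition on $s=N_i+N_j$ and on the counts of all other opinions. If $s\le2$, then $W=j$ implies $N_*\le2$. It therefore suffices to show, for $s\ge3$, that the conditional winning probabilities satisfy $f_j\le\rho^{3/2}f_i$.

For $0\le d\le s$ with $d\equiv s\pmod 2$, let $w_d$ be the probability that $i$ wins when $N_i-N_j=d$, and put $c_d=\binom s{(s+d)/2}w_d$. Then
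\[
f_i=(1+\rho)^{-s}\sum_dc_d\,\rho^{(s-d)/2},\qquad f_j=(1+\rho)^{-s}\sum_dc_d\,\rho^{(s+d)/2}.
\]
Writing $\rho=e^{-4u}$ with $u\ge0$, we see that $\rho^{3/2}f_i-f_j$ is a positive multiple of
\[
\sum_dc_d\sinh\big((2d-3)u\big).
\]
Only a term with $d\le1$ can be negative.

If $s$ is odd, then $w_3\ge w_1$, so $c_3\ge\frac{s-1}{s+3}c_1\ge c_1/3$. The sum is nonnegative because $\sinh3u\ge3\sinh u$.

If $s$ is even, we may assume $w_0>0$. Then $w_0\le1/2$ and $w_2=w_4=1$. Since $s\ge4$, we get $c_2\ge4c_0/3$ and $c_4\ge c_0/3$. The sum is nonnegative because $4\sinh u+\sinh5u\ge3\sinh3u$, which follows by comparing Taylor coefficients.
\end{proof}

We will often assume that, for some fixed $\epsilon>0$,
\begin{equation}\label{eq-standing}
\text{at most $k$ opinions are present},\qquad n^\epsilon\le k\le n,\qquad k^{2/3+\epsilon}\le h\le k.
\end{equation}
This assumption is preserved by the dynamics. Under it, Lemma~\ref{lem-birthday} gives $\Pb(N_*\le2)\le n^{-4}$. If $\ell$ is a leader and $x_j\ge1$, then $(x_j/x_\ell)^{3/2}F_\ell\ge n^{-5/2}$. Hence Lemma~\ref{lem-three-halves} yields the first inequality below, and summing it over $j$ yields the second:
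\begin{equation}\label{eq-boost}
F_j\le\Big(1+\frac1n\Big)\Big(\frac{x_j}{x_\ell}\Big)^{3/2}F_\ell\quad\text{for all }j,\qquad\qquad nF_\ell\ge\frac{x_\ell}{1+1/n}.
\end{equation}

\subsection{The gap created by one round}

\begin{lemma}\label{lem-gap}
Let $m\ge2$ and $L^6\le\mu\le n/(2m)$. Let $Y_1,\ldots,Y_m$ be coordinates of a multinomial vector with $n$ trials, each with mean $\mu$. With probability $1-O(1/L)$, the two largest of them differ by at least $\sqrt\mu/L^2$.
\end{lemma}

\begin{proof}
Fix $i\le m$. Let $A_i$ be the maximum of the other $m-1$ variables, and let $n_i$ be $n$ minus their sum. Given these variables, $Y_i\sim\mathsf{Bin}(n_i,q)$, where $q=\mu/\Eb n_i\le2\mu/n\le1/2$. By \eqref{eq-chernoff}, the event
\[
\mathcal E_i=\big\{|n_i-\Eb n_i|\le L\sqrt n,\ A_i\le\mu+L\sqrt\mu\big\}
\]
fails with probability at most $n^{-2}$. On $\mathcal E_i$ we have $n_iq\ge\mu-2L\sqrt\mu$. So for $1\le b\le\mu+2L\sqrt\mu$, the conditional mass function $f$ of $Y_i$ satisfies
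\[
\frac{f(b)}{f(b-1)}=1-\frac{b-(n_i+1)q}{b(1-q)}\ge1-\frac{16L}{\sqrt\mu}.
\]
Indeed, the ratio is at least $1$ unless $b\ge\mu/2$.

Let $J=\lceil\sqrt\mu/L^2\rceil$. For each integer $1\le u\le L$ we have $uJ\le2\sqrt\mu/L$. Shifting the interval $[A_i,A_i+J)$ upward by $uJ$ therefore multiplies its $f$-mass by at least $e^{-33}$. The shifted intervals are disjoint and lie above $A_i$. Thus
\[
\Pb(A_i\le Y_i<A_i+J)\le\frac{e^{33}}{\lfloor L\rfloor}\,\Pb(Y_i>A_i)+n^{-2}.
\]
The events $\{Y_i>A_i\}$ are disjoint, so summing over $i$ finishes the proof.
\end{proof}

\section{Determining the consensus time from the first round}

Fix $m\ge2$ and call the opinions $1,\ldots,m$ the \emph{front-runners}. Let $x_{(1)}\ge x_{(2)}$ be the two largest entries of $\x$, and define
\[
g(\x)=\log\frac{x_{(1)}}{x_{(2)}},\qquad G(\x)=\log\frac{x_{(1)}}{\min_{i\le m}x_i},\qquad \nu(\x)=n\max_iF_i.
\]
We call $g$ the \emph{gap} and $G$ the \emph{spread}. Always $g\le G$, and a finite spread excludes consensus. We write $g_t,G_t,\nu_t$ for the values at $\X_t$. This section proves the following result.

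\begin{proposition}\label{prop-time}
Fix $r\ge3$. Assume \eqref{eq-standing} and $h^{r+1}\le m^r/L^3$. Suppose that the front-runners are tied in $\X_0$, and let $\mu$ be their common expected size in $\X_1$. Suppose also that:
\begin{enumerate}
\item $L^{12}\le\mu\le n/(2m)$, and every other opinion has expected size at most $\mu/2$ in $\X_1$;
\item for some deterministic $\nu_*\ge L^{12}\mu$, we have $\nu_1\ge\nu_*$ w.h.p.;
\item $\Pb(N_*<r)\le n^{-2}$ for every configuration in which all front-runners have size at least $2\nu_*/3$.
\end{enumerate}
Then w.h.p.
\[
\T_h=\frac{\log\mu}{2\log r}+O(\log L).
\]
\end{proposition}

\subsection{Key estimates during the race}

The first lemma describes one round while the race is close.

\begin{lemma}\label{lem-close}
Assume \eqref{eq-standing} and $h\le m$. Let $\x$ satisfy $G(\x)\le1/L$ and $\nu:=\nu(\x)\ge L^6$, and put $\eta=L^2/\sqrt\nu$. With probability at least $1-n^{-2}$ the following hold.
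\begin{enumerate}
\item We have $G(\X')\le LG(\x)+\eta$ and $g(\X')\ge g(\x)-\eta$. Both $\max_iX'_i$ and $\nu(\X')$ are at least $e^{-\eta}\nu$.
\item If, for a fixed $r$, we also have $h^{r+1}\le m^r/L^3$ and $\Pb(N_*<r)\le n^{-2}$, then
\[
G(\X')\le(r+L^{-2})G(\x)+\eta,\qquad g(\X')\ge(r-L^{-2})g(\x)-\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a leader, let $j\ne\ell$ be a largest remaining opinion, and let $j'\ne\ell$ be a smallest front-runner. Since $x_{j'}\le n/m$, we have $p_\ell\le2/m$. Hence $\Eb N_\ell\le2$, and $\Pb(N_\ell>L)\le n^{-2}$ by \eqref{eq-chernoff}. Lemma~\ref{lem-swap} now gives
\begin{equation}\label{eq-crude}
F_j\ge F_{j'}\ge(1-1/n)e^{-LG(\x)}F_\ell\ge F_\ell/3.
\end{equation}
It also shows that $F_i\le F_j$ for all $i\ne\ell$, and that $F_i\ge F_{j'}$ for all front-runners $i$.

By \eqref{eq-chernoff}, with probability at least $1-n^{-2}$ every coordinate of $\X'$ is within $L\sqrt\nu=\eta\nu/L$ of its mean. On this event,
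\[
G(\X')\le\log\frac{F_\ell}{F_{j'}}+\frac\eta2,\qquad g(\X')\ge\log\frac{F_\ell}{F_j}-\frac\eta2,\qquad X'_\ell\ge e^{-\eta/2}\nu.
\]
Since $1/n=o(\eta)$, Item (1) follows from \eqref{eq-crude} and \eqref{eq-boost}.

For Item (2), recall that $F_\ell\ge1/n$, and that $F_\ell\ge p_\ell/2$ by \eqref{eq-boost}. Therefore
\[
\frac{r\Pb(N_*<r)+(2hp_\ell)^{r+1}}{F_\ell}=O\Big(\frac1n+\frac{h^{r+1}}{m^r}\Big)=O(L^{-3}).
\]
By Lemma~\ref{lem-power}, $F_j/F_\ell=e^{-rg(\x)}+O(g(\x)L^{-3})$. As $g(\x)\le1/L$, this gives $\log(F_\ell/F_j)=(r+O(L^{-3}))g(\x)$. In the same way, $\log(F_\ell/F_{j'})=(r+O(L^{-3}))G(\x)$.
\end{proof}

The second lemma shows that little time remains once the gap is an inverse power of $L$.

\begin{lemma}\label{lem-endgame}
Assume \eqref{eq-standing}. If $\X_0$ has gap at least $L^{-7}$ and its leader has size at least $L^{20}$, then $\T_h\le90\log L$ with probability $1-o(1)$, uniformly in $\X_0$.
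\end{lemma}

\begin{proof}
Let the leader be opinion $1$. Put $\eta=L^{-8}$ and $\omega(\x)=(n-x_1)/x_1$. Call $\x$ \emph{$(\gamma,\Lambda)$-good} if
\[
\max_{j\ne1}x_j\le e^{-\gamma}x_1\qquad\text{and}\qquad e^{-\gamma}x_1\ge\Lambda.
\]
Suppose that $\x$ is $(\gamma,\Lambda)$-good, where $L^{-7}\le\gamma\le L/2$ and $L^{19}/2\le\Lambda\le L^{19}$. Let $\gamma'=\min\{1.1\gamma,L/2\}$. We claim that there is an event $\mathcal G$ of probability at least $1-n^{-2}$ such that
\begin{equation}\label{eq-endgame-step}
\X'\text{ is $(\gamma',(1-\eta)\Lambda)$-good on $\mathcal G$},\qquad \Eb[\omega(\X');\mathcal G]\le2e^{-2\gamma/5}\omega(\x).
\end{equation}

Since $(1+1/n)e^{-\gamma/10}\le1$, \eqref{eq-boost} gives $F_j\le(x_j/x_1)^{7/5}F_1$ for $j\ne1$. Summing over $j\neq1$,
\begin{equation}\label{eq-odds}
\frac{1-F_1}{F_1}\le e^{-2\gamma/5}\omega(\x).
\end{equation}
Put $b=e^{-\gamma'}nF_1$. We check that $b\ge\Lambda$. If $F_1\ge1/2$, then $b\ge\sqrt n/2$. If $F_1<1/2$, then \eqref{eq-odds} gives
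\[
\frac{nF_1}{x_1}=F_1(1+\omega(\x))\ge F_1+e^{2\gamma/5}(1-F_1)\ge\frac{1+e^{2\gamma/5}}2\ge e^{\gamma/5},
\]
and so $b\ge e^{-\gamma}x_1\ge\Lambda$.

For $j\ne1$ we have $nF_j\le e^{-0.3\gamma}b\le(1-2\eta)b$. Let $\mathcal G$ be the event that $X'_1\ge(1-\eta)nF_1$ and $X'_j\le(1-\eta)b$ for all $j\ne1$. By \eqref{eq-chernoff}, it fails with probability at most $2ne^{-L^3/6}$. The first part of \eqref{eq-endgame-step} is immediate. The second follows from \eqref{eq-odds}, because $\omega(\X')\le2(n-X'_1)/(nF_1)$ on $\mathcal G$.

Now iterate \eqref{eq-endgame-step} for $t=\lfloor90\log L\rfloor$ rounds, starting from $(\gamma,\Lambda)=(L^{-7},L^{19})$. The parameter $\Lambda$ stays above $L^{19}/2$. Since $8/\log1.1<84$, we have $\gamma=L/2$ in at least the last $11$ rounds. Let $\mathcal G_*$ be the event that all $t$ steps succeed. Then $\Pb(\mathcal G_*^c)\le tn^{-2}$, and
\[
\Eb[\omega(\X_t);\mathcal G_*]\le n\cdot2^t\cdot n^{-11/5}.
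\]
If $\T_h>t$, then $\omega(\X_t)\ge1/n$. By Markov's inequality, $\Pb(\T_h>t)\le tn^{-2}+2^tn^{-1/5}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-time}]
Put $\delta=\mu^{-1/2}\le L^{-6}$. W.h.p.\ every coordinate of $\X_1$ is within $L\sqrt\mu$ of its mean, so the two largest opinions are front-runners. Together with Lemma~\ref{lem-gap} and Assumption (2), this shows that w.h.p.
\[
g_1\ge\frac{\delta}{2L^2},\qquad G_1\le3L\delta,\qquad \nu_1\ge\nu_*.
\]
Let $\tau=\lfloor\log_r(\delta^{-1}L^{-4})\rfloor$, so that $2\le\tau\le L$. Let $\bar\eta=2\delta L^{-4}$. This bounds the quantity $\eta$ of Lemma~\ref{lem-close} whenever $\nu\ge\nu_*/2$. Note also that $h^{r+1}\le m^r$ implies $h\le m$.

We show by induction that, outside an event of conditional probability at most $\tau n^{-2}$, for $2\le t\le\tau$ both $\nu_t$ and the leader's size in $\X_t$ are at least $e^{-t\bar\eta}\nu_*$, and
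\begin{equation}\label{eq-race}
g_t\ge\frac{r^{t-2}\delta}{4L^2},\qquad G_t\le5L^2r^{t-2}\delta\le\frac1L.
\end{equation}
For $t=2$ this follows from Item (1) of Lemma~\ref{lem-close}, which gives $g_2\ge\delta/(3L^2)$ and $G_2\le4L^2\delta$. Suppose that it holds up to time $t<\tau$. Since $t\bar\eta=o(1)$, all front-runners have size at least $2\nu_*/3$ at times $2,\ldots,t$. By Assumption (3), both items of Lemma~\ref{lem-close} apply at these times. Item (1) gives the two size bounds at time $t+1$, and Item (2) gives
\[
g_{t+1}\ge(r-L^{-2})^{t-1}(g_2-\bar\eta),\qquad G_{t+1}\le(r+L^{-2})^{t-1}(G_2+\bar\eta).
\]
As $t\le L$, we have $(r\pm L^{-2})^{t-1}=(1+o(1))r^{t-1}$. This completes the induction.

At time $\tau$ the spread is finite, so $\T_h>\tau$. Moreover, \eqref{eq-race} gives $g_\tau\ge1/(4r^3L^6)\ge L^{-7}$, and the leader has size at least $\nu_*/2\ge L^{20}$. By Lemma~\ref{lem-endgame}, $\T_h\le\tau+90\log L$ w.h.p. Finally, $\tau=\log\mu/(2\log r)+O(\log L)$.
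\end{proof}

\section{Proofs of Theorems~\ref{thm-staircase}, \ref{thm-exponential} and \ref{thm-small}}

\subsection{Large samples}

In this subsection \eqref{eq-standing} holds with $k=n$. We call the opinions of initial size $1$ the \emph{singletons}.

\begin{proof}[Proof of Theorem~\ref{thm-staircase}]
We check the assumptions of Proposition~\ref{prop-time}. Since $m=n^{1-o(1)}$ and $\theta<r/(r+1)$, we have $h^{r+1}\le m^r/L^3$. Since $\theta>1-1/r$, Lemma~\ref{lem-birthday} gives the bound in Assumption (3) for every configuration.

Every fixed power of $M$ is $o(n/m)$. Hence $\sum_ix_i^r=(1+o(1))n$ for $\x=\X_0$. By Corollary~\ref{cor-conclave},
\[
\mu=(1+o(1))M^r\ge L^{14},
\]
and each singleton has expected size $1+o(1)$ in $\X_1$. This verifies Assumption (1).

By \eqref{eq-chernoff}, w.h.p.\ all front-runners have size in $[\mu/2,2\mu]$ in $\X_1$, and all singletons have size at most $L$. The sum of the $r$-th powers of the sizes is then at most
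\[
m(2\mu)^r+nL^{r-1}\le2nL^{r-1}.
\]
A second application of Corollary~\ref{cor-conclave} gives
\[
\nu_1\ge(1-o(1))\frac{(\mu/2)^r}{2L^{r-1}}\ge\mu^2.
\]
So Assumption (2) holds with $\nu_*=\mu^2$. The theorem follows because $\log\mu=r\log M+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exponential}]
Since $0.7\in I_3$, the bound on $\T_h$ follows from Theorem~\ref{thm-staircase}. From now on the sample size is $H=m$. Put
\[
\sigma=\sqrt{L\log L},\qquad S=n/m=(1+o(1))e^\sigma,\qquad r=\lfloor0.9L/\sigma\rfloor.
\]

We first show that the front-runners take almost all agents in one round. Since $(8rS)^{-r}=n^{-0.9+o(1)}$, Lemma~\ref{lem-birthday} gives $\Pb(N_*<r)\le n^{-2}$. Let $i$ be a front-runner and $j$ a singleton. By \eqref{eq-chernoff},
\[
\Pb(N_i+N_j>3r/2)\le(2M/S)^{3r/2}=n^{-1.35+o(1)}.
\]
Outside these two events, $W=i$ implies $N_i-N_j\ge r/2$. By symmetry $F_i\le1/m$, so Lemma~\ref{lem-swap} gives
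\[
nF_j\le SM^{-r/2}+n^{-0.3}=o(1).
\]
Here we used $\frac r2\log M=(2.25+o(1))\sigma$. Thus the singletons have total winning probability $o(1)$, and every front-runner has the same expected size $(1-o(1))S$ in $\X_1$. By \eqref{eq-chernoff} and \eqref{eq-boost}, w.h.p.\ $G_1\le S^{-1/3}$ and $\nu_1\ge S/2$.

As long as $G_t\le1/L$ and $\nu_t\ge S/4$, Item (1) of Lemma~\ref{lem-close} applies with $\eta\le S^{-1/3}$. By induction, w.h.p., for all $1\le t\le\sigma/(4\log L)$,
\[
G_t\le S^{-1/3}(1+L+\cdots+L^{t-1})\le\frac{2S^{-1/3}e^{\sigma/4}}L\le\frac1L,\qquad \nu_t\ge e^{-tS^{-1/3}}\frac S2\ge\frac S4.
\]
There is no consensus at any of these times. Hence $\T_H\ge\sigma/(4\log L)=\frac14\sqrt{L/\log L}$.
\end{proof}

\subsection{Small samples}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Put
\[
k=\lfloor n^\kappa\rfloor,\qquad m=\lfloor k^{0.8}\rfloor,\qquad M=\lfloor nk^{-0.95}\rfloor,\qquad B=\lceil n/k\rceil.
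\]
Give each of the $m$ front-runners size $M$. Divide the other agents into \emph{background} opinions of size $B$, with at most one smaller opinion for the remainder. There are at most $k$ opinions, and $(1-o(1))k$ of them have size $B$. We have $h=(1+o(1))k^\vartheta$ with $\vartheta=\theta/\kappa\in[0.739,0.742]$, so \eqref{eq-standing} holds. We apply Proposition~\ref{prop-time} with $r=13$. Note that
\begin{equation}\label{eq-thirteen}
h^{14}/m^{13}=O(k^{-0.012}),\qquad h^{13}/m^{12}=\Omega(k^{0.007}).
\end{equation}

Consider the first round. By symmetry and Lemma~\ref{lem-swap}, every background opinion $j$ has $F_j\le2/k$. Let $i$ be a front-runner and let $\lambda=hM/n=o(1)$. Then
\[
\lambda^4=(1+o(1))k^{4\vartheta-3.8},\qquad -0.844\le4\vartheta-3.8\le-0.832.
\]
By \eqref{eq-swap-lower} with $b=3$,
\[
F_i\le(M/B)^3\cdot\frac2k+\Pb(N_i\ge4)=O(k^{-0.85}+\lambda^4)=O(\lambda^4).
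\]
Conversely, $\Pb(N_i=4)=\Omega(\lambda^4)$. Given $N_i=4$, the expected number of other opinions sampled at least four times is $O(m\lambda^4+k(h/k)^4)=o(1)$. Therefore $F_i=\Theta(\lambda^4)$, that is,
\[
\mu=\Theta(nk^{4\vartheta-3.8})=\Theta(n^{1-3.8\kappa+4\theta}).
\]
Assumption (1) follows.

W.h.p.\ the leader $\ell$ of $\X_1$ has size at least $\mu/2$, and all background opinions have size at most $4n/k$. Their ratios to the leader are then $O(k^{-0.156})$. Applying Lemma~\ref{lem-swap} and \eqref{eq-boost} at $\X_1$, we get
\[
1=\sum_jF_j\le F_\ell\big(m+O(k\cdot k^{-0.234})\big)=(1+o(1))mF_\ell.
\]
So Assumption (2) holds with $\nu_*=0.9n/m$.

Finally, if all front-runners have size at least $2\nu_*/3$, then their total mass exceeds $1/2$. Lemma~\ref{lem-birthday} with $m$ in place of $k$, together with \eqref{eq-thirteen}, gives Assumption (3). The theorem now follows from Proposition~\ref{prop-time}.
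\end{proof}

\section{Proof of Theorem~\ref{thm-consecutive}}

In this section the number $k$ of opinions is fixed, all vectors have $k$ coordinates, and asymptotic notation refers to $h\to\infty$. Let $\mathbf u=(1/k,\ldots,1/k)$, and write $\Eb_{\mathbf u}$ for expectation when $N\sim\mathsf{Mult}(h;\mathbf u)$. Let $K=\#\{i:N_i=N_*\}$. Given $N$, one additional uniform sample increases $N_*$ with probability $K/k$.

For $p_1\ge p_j>0$, Markov's inequality applied to $(p_1/p_j)^{(N_j-N_1)/2}$ gives
\begin{equation}\label{eq-hellinger}
\Pb(N_j\ge N_1)\le\big(1-(\sqrt{p_1}-\sqrt{p_j})^2\big)^h.
\end{equation}

\subsection{Three opinions}\label{subsec:three}

\begin{proof}[Proof of Item (1)]
Let $q_h=F_h(\frac38,\frac38,\frac14)_3$. The likelihood ratio of the sample with respect to the uniform law is $(9/8)^h(2/3)^{N_3}$. Since $N_3=N_*$ on $\{W=3\}$, symmetry gives
\[
q_h=\frac13\Big(\frac98\Big)^h\,\Eb_{\mathbf u}\big[(2/3)^{N_*}\big]\le\beta^h,\qquad\text{where }\beta=\frac98\Big(\frac23\Big)^{1/3}=\Big(\frac{243}{256}\Big)^{1/3}.
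\]
An additional sample multiplies $(2/3)^{N_*}$ by $1-K/9$ in conditional expectation. Hence
\[
q_h-q_{h+1}=\frac1{24}\Big(\frac98\Big)^h\,\Eb_{\mathbf u}\big[(K-1)(2/3)^{N_*}\big]=\Omega(\beta^h/h).
\]
For the last step, keep only the outcome $N=(a,a,h-2a)$ with $a=\lceil h/3\rceil$. It has probability $\Omega(1/h)$ by Stirling's formula.

Now distinguish cases according to the size of opinion $3$ in $\X_1$.
\begin{itemize}
\item It is $0$ with probability $1-8q_h+O(\beta^{2h})$. Given this, the other two opinions split $4$--$4$ with probability $70/256$, and then round two misses consensus with probability $127/128$. After any other split, \eqref{eq-hellinger} shows that round two misses consensus with probability at most $8(\sqrt{15}/4)^h$.
\item It is $1$ with probability at most $8\beta^h$. The other seven agents then split unevenly, so the leader is unique. By \eqref{eq-hellinger}, round two misses consensus with probability $e^{-\Omega(h)}$.
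\item It is at least $2$ with probability $O(\beta^{2h})$.
\end{itemize}
Since $(\sqrt{15}/4)^3<0.91<\beta^3$, there is a constant $\beta_0<\beta$ such that
\[
\Pb(\T_h>2)=\frac{70}{256}\cdot\frac{127}{128}\,(1-8q_h)+O(\beta_0^h).
\]
Therefore $\Pb(\T_{h+1}>2)-\Pb(\T_h>2)=\Omega(\beta^h/h)-O(\beta_0^h)$, which is positive for large $h$.
\end{proof}

\subsection{A reversal with high probability}

Let $\xi_1,\xi_2,\ldots$ be independent standard Gaussians. For $a\in\mathbb R^k$, let $\Gamma(a)$ be the law of the index $i\le k$ that maximizes $a_i+\xi_i$. All its entries are positive. For a probability vector $y$, put $D(y)=\sqrt{y_1}-\sqrt{y_2}$. The first lemma shows that magnifying $a$ can decrease $D(\Gamma(a))$.

\begin{lemma}\label{lem-gaussian}
There exist $k\ge3$, $s>1$ and $a\in\mathbb R^k$ with $\sum_ia_i=0$ such that $y=\Gamma(a)$ and $y'=\Gamma(sa)$ have non-increasing entries and $D(y)>D(y')>0$.
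\end{lemma}

\begin{proof}
Let $\phi$ be the Gaussian density and $Q(z)=\Pb(\xi_1>z)$. For $\delta\ge0$ and $z\in\{2,\infty\}$, consider a race between two runners and a barrier:
\[
y_1(\delta,z)=\Pb\big(\xi_1+\delta>\max\{\xi_2,-z\}\big),\qquad y_2(\delta,z)=\Pb\big(\xi_2>\max\{\xi_1+\delta,-z\}\big).
\]
We have $y_1+y_2=1-Q(z)Q(z+\delta)$ and $y_2=\int_{-z}^\infty\phi(w)(1-Q(w-\delta))\,dw$. At $\delta=0$, it follows that $y_1=y_2=(1-Q(z)^2)/2$ and
\[
\partial_\delta(y_1-y_2)=Q(z)\phi(z)+2\int_{-z}^\infty\phi(w)^2\,dw=\frac1{\sqrt\pi}-\int_z^\infty\phi(w)\big(\phi(w)-wQ(w)\big)\,dw.
\]
The second equality uses $\int_{\mathbb R}\phi^2=1/(2\sqrt\pi)$ and $(Q\phi)'(w)=-\phi(w)^2-wQ(w)\phi(w)$. The Mills ratio bound $\phi(w)\le(w+1/w)Q(w)$ shows that the last integral is at most $Q(z)^2/(2z)$. For $z=2$ we obtain
\[
\partial_\delta\big(\sqrt{y_1}-\sqrt{y_2}\big)\Big|_{\delta=0}\ge\frac{\pi^{-1/2}-Q(2)^2/4}{\sqrt{2(1-Q(2)^2)}}\ge\frac1{\sqrt{2\pi}}\cdot\frac{1-Q(2)^2/2}{\sqrt{1-Q(2)^2}}>\frac1{\sqrt{2\pi}}.
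\]
For $z=\infty$ this derivative equals $1/\sqrt{2\pi}$. So we can fix a small $\delta>0$ for which $\sqrt{y_1}-\sqrt{y_2}$ is positive at $z=\infty$ and strictly larger at $z=2$.

Now let $b=\sqrt{2\log k}$, and take
\[
a=(b+2+\delta,\ b+2,\ 0,\ldots,0),\qquad s=1+b^{-1/2}.
\]
As $k\to\infty$, we have $\max_{3\le i\le k}\xi_i-b\to0$ in probability, $s\delta\to\delta$, and $s(b+2)-b\to\infty$. Thus for $i=1,2$,
\[
\Gamma(a)_i\to y_i(\delta,2),\qquad\Gamma(sa)_i\to y_i(\delta,\infty).
\]
The other entries are equal to each other and at most $1/(k-2)$. Fix a large $k$ and subtract from $a$ the mean of its entries, which changes neither law.
\end{proof}

Fix $k,s,a,y,y'$ as in Lemma~\ref{lem-gaussian}. The next lemma steers the two dynamics from a common starting point to $y$ and $y'$. We write $F_h^t$ for the $t$-th iterate of $F_h$.

\begin{lemma}\label{lem-steer}
For every large $h$ there are a probability vector $p=\mathbf u+o(1)$ and an integer $t_0\le e^{O(h)}$ such that
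\[
F_h^{t_0}(p)=y+o(1),\qquad F_{h+1}^{t_0}(p)=y'+o(1).
\]
\end{lemma}

\begin{proof}
We first linearize at $\mathbf u$. If $\sum_iv_i=0$ and $\|v\|\le1/(2k)$ in the Euclidean norm, then
\begin{equation}\label{eq-linear}
F_h(\mathbf u+v)=\mathbf u+\alpha_hv+O(h\|v\|^2),\qquad\text{where }\alpha_h=\frac k{k-1}\Big(\Eb_{\mathbf u}N_*-\frac hk\Big).
\end{equation}
To see this, let $q=\mathbf u+\lambda v$ with $0\le\lambda\le1$, and put $U=\sum_jN_jv_j/q_j$ and $V=\sum_jN_jv_j^2/q_j^2$. The first two derivatives of $F_h(q)_i$ in $\lambda$ are $\Eb[U;W=i]$ and $\Eb[U^2-V;W=i]$. The second is $O(h\|v\|^2)$, because $\Eb U^2=\Eb V=h\sum_jv_j^2/q_j$. At $\lambda=0$, symmetry gives
\[
\Eb_{\mathbf u}[N_i;W=i]=\frac{\Eb_{\mathbf u}N_*}k,\qquad \Eb_{\mathbf u}[N_j;W=i]=\frac{h-\Eb_{\mathbf u}N_*}{k(k-1)}\quad(j\ne i).
\]
So the first derivative at $\lambda=0$ is $\alpha_hv_i$, which proves \eqref{eq-linear}.

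By the central limit theorem and the bound $\operatorname{Var}N_i\le h$, we have $\alpha_h=\Theta(\sqrt h)$. Moreover,
\[
\alpha_{h+1}-\alpha_h=\frac{\Eb_{\mathbf u}K-1}{k-1}\in[k^{-h-1},1],
\]
since for $k\ge3$ some sample has two opinions tied at the maximal count $\lfloor h/2\rfloor$. Let $t$ be the least integer with $(\alpha_{h+1}/\alpha_h)^t\ge s$. Then $t\le e^{O(h)}$ and $(\alpha_{h+1}/\alpha_h)^t=s+o(1)$. Define
\[
v=\alpha_h^{-t}\frac a{\sqrt{kh}},\qquad p=\mathbf u+v,\qquad t_0=t+1.
\]

Let $h'\in\{h,h+1\}$, $\alpha=\alpha_{h'}$ and $v^{(i)}=F_{h'}^i(p)-\mathbf u$. Note that $\alpha^t\|v\|=O(h^{-1/2})$. If $i\le t$ and $\|v^{(l)}\|\le2\alpha^l\|v\|$ for all $l<i$, then \eqref{eq-linear} gives
\[
\|\alpha^{-i}v^{(i)}-v\|\le\sum_{l<i}\alpha^{-l-1}\,O\big(h\alpha^{2l}\|v\|^2\big)=O\big(h\alpha^{i-2}\|v\|^2\big)=O(h^{-1/2})\|v\|.
\]
By induction this holds for all $i\le t$. Hence $v^{(t)}=(w+o(1))/\sqrt{kh}$, where $w=a$ if $h'=h$, and $w=sa$ if $h'=h+1$.

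For $N\sim\mathsf{Mult}(h';\mathbf u+v^{(t)})$, the vector with entries $(N_i-h'/k)/\sqrt{h'/k}$ converges in law to $(w_i+\xi_i-\bar\xi)_{i\le k}$, where $\bar\xi=\frac1k\sum_{i\le k}\xi_i$. The limit almost surely has a unique maximum. Therefore $F_{h'}^{t_0}(p)\to\Gamma(w)$.
\end{proof}

\begin{proof}[Proof of Item (2)]
Put $\psi=-\log(1-D(y)^2)$ and $\psi'=-\log(1-D(y')^2)$, so that $\psi>\psi'>0$. We treat the two dynamics together by letting
\[
(h',z,\chi)\in\big\{(h,y,\psi),\ (h+1,y',\psi')\big\},\qquad d=\lceil h'/2\rceil.
\]

We need two estimates on the probability that an agent does not adopt opinion $1$. First,
\begin{equation}\label{eq-cramer}
1-F_{h'}(q)_1=e^{-(\chi+o(1))h}\qquad\text{if }q=z+o(1).
\end{equation}
Indeed, the left side lies between $\Pb(N_2>N_1)$ and $\sum_{j\ne1}\Pb(N_j\ge N_1)$. For $q=z$, the upper bound follows from \eqref{eq-hellinger}, and the matching lower bound follows from Cram\'er's theorem for $N_2-N_1$. Replacing $z$ by $q$ changes the probability of each sample by a factor $e^{o(h)}$.

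Second, for every probability vector $q$ on $k$ opinions,
\begin{equation}\label{eq-dissent}
\Big(\frac{1-q_1}{2k}\Big)^d\le1-F_{h'}(q)_1\le\big(4(1-q_1)\big)^d.
\end{equation}
For the upper bound, $W\ne1$ requires at least $d$ samples different from $1$. For the lower bound, some $j\ne1$ has $q_j\ge(1-q_1)/k$. If the first $d$ samples all equal $j$, then $j$ wins with probability at least $1/2$.

We now choose the parameters. For even $h$, let $J=\lceil h/\sqrt{\log h}\rceil$. For odd $h$, let $J$ be any integer at least this large. All estimates below are uniform in $J$. With $d_0=\lceil h/2\rceil$, we have $(d/d_0)^J=1+o(1)$ in both cases, since $d=d_0$ when $h$ is odd. Take $p$ and $t_0$ from Lemma~\ref{lem-steer}, and set
\[
n=\Big\lceil\exp\Big(\frac{\psi+\psi'}2\,h\,d_0^J\Big)\Big\rceil,\qquad t=t_0+J+1.
\]
Then $L\ge\exp(\frac12h\sqrt{\log h})$. In particular $n\ge e^h$, $t\le L$, and $(2h)^{t_0+1}=n^{o(1)}$. Let $\X_0$ be a configuration each of whose entries is within $1$ of the corresponding entry of $np$.

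By \eqref{eq-chernoff}, with probability at least $1-1/n$,
\begin{equation}\label{eq-tracking}
\big\|\X_{i+1}/n-F_{h'}(\X_i/n)\big\|_1\le n^{-1/3}\qquad\text{for all }0\le i\le t-2.
\end{equation}
Assume this event, which depends only on the first $t-1$ rounds. Coupling the samples one at a time shows that $F_{h'}$ is $h'$-Lipschitz in $\ell^1$. Hence
\[
\|\X_{t_0}/n-F_{h'}^{t_0}(p)\|_1\le(2h)^{t_0+1}n^{-1/3}=o(1),
\]
and so $\X_{t_0}/n=z+o(1)$.

Define $\lambda_i$ by $e^{-\lambda_i}=1-F_{h'}(\X_{t_0+i}/n)_1$. By \eqref{eq-cramer}, $\lambda_0=(\chi+o(1))h$. Suppose that $i<J$ and $\lambda_i\le L/4$. By \eqref{eq-tracking}, the fraction of agents not holding opinion $1$ at time $t_0+i+1$ is within a factor $2$ of $e^{-\lambda_i}$. Then \eqref{eq-dissent} gives $|\lambda_{i+1}-d\lambda_i|\le d\log(4k)$. By induction,
\[
|d^{-i}\lambda_i-\lambda_0|\le\log(4k)\sum_{l<i}d^{-l}\le2\log(4k)\qquad(0\le i\le J).
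\]
The induction can proceed because this bound gives $\lambda_i=O(hd^{J-1})=o(L)$ for $i<J$. We conclude that
\[
\lambda_J=\Big(\frac{2\chi}{\psi+\psi'}+o(1)\Big)L.
\]

In round $t$, each agent independently fails to adopt opinion $1$ with probability $\zeta=e^{-\lambda_J}$. Let $c=(\psi-\psi')/(4(\psi+\psi'))$, so that $0<c<1/4$. If $h'=h$, then $\zeta\le n^{-1-2c}$, and therefore
\[
\Pb(\T_h>t)\le n^{-1}+n^{-2c}\le n^{-c}.
\]
If $h'=h+1$, then $n^{-1+2c}\le\zeta\le1/2$. Consensus at time $t$ requires that all agents or no agents adopt opinion $1$. Since consensus is absorbing,
\[
\Pb(\T_{h+1}\le t)\le n^{-1}+\exp(-n^{2c})+2^{-n}\le n^{-c}.
\]
For odd $h$, letting $J$ vary gives infinitely many values of $n$.
\end{proof}

\end{document}
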